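\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newenvironment{claim}
{\par\medskip\noindent\textbf{Claim.}\itshape}{\par\medskip}
\newcommand{\proofstep}[1]{\par\medskip\textbf{#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ka}{\kappa}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\begin{document}
\title[Bernoulli measure and exponential parameter rays]
{Bernoulli measure and the landing of exponential parameter rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

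\begin{abstract}
The combinatorics of the exponential maps $z\mapsto e^z+\ka$ is recorded by
\emph{external addresses}, which are sequences of integers. Addresses label
rays in parameter space, but there is no Riemann map that would force these rays
to land. We prove that the parameter rays at addresses of subexponential growth
land, with a set of exceptions of Hausdorff dimension zero. For almost every
address with respect to a Bernoulli measure we also describe the landing point:
its singular value is the landing point of the dynamic ray at the same address,
satisfies the Collet--Eckmann condition, and has a recurrent and equidistributed
orbit. These are transcendental counterparts of the theorems of Fatou and
Beurling, and of Graczyk--\'Swi\k{a}tek and Smirnov, on the Mandelbrot set.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Holomorphic maps are often described by sequences of symbols, and there is an
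obvious way to choose such a sequence at random: pick the symbols independently.
One may then ask whether random combinatorial data belong to an actual map, and
what this map looks like. Bruin and Schleicher \cite{BS} studied the first
question for kneading sequences of quadratic polynomials. They showed that the
sequences which occur have positive Bernoulli measure.

For quadratic polynomials, both questions have a very good answer if the random
symbols are the binary digits of an external angle. By Fatou's theorem, almost
every parameter ray of the Mandelbrot set lands, and by Beurling's theorem the
exceptions have Hausdorff dimension zero; see \cite{Po}. Graczyk and
\'Swi\k{a}tek \cite{GS} and Smirnov \cite{Sm} proved that almost every landing
point satisfies the Collet--Eckmann condition: the derivative along the critical
orbit grows exponentially (see \cite{Hu} for a recent treatment in terms of
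laminations). These results rest on the fact that the escaping parameters form a
simply connected neighborhood of $\infty$, uniformized by a Riemann map.

The simplest transcendental family is $E_\ka(z)=e^z+\ka$, with the single
singular value $\ka$. It is a limit of unicritical polynomials of growing
degree, and its combinatorics is very similar to theirs \cite{RS,HaS}. Angles
are replaced by \emph{external addresses} $s=s_1s_2s_3\ldots$ with $s_n\in\Z$.
An address determines a \emph{dynamic ray} $g_s$, which is a curve of escaping
points \cite{SZ}, and a \emph{parameter ray} $G_s$, which consists of the
parameters with $\ka\in g_s$ \cite{B+,FS,FRS}. The analytic side is different.
The escaping parameters have no interior, so there is no Riemann map, no harmonic
measure and no theorem of Fatou. Bernoulli measures on addresses, on the other
hand, still make sense.

Parameter rays are known to land at periodic addresses \cite{Sch,RS}, at
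preperiodic addresses \cite{HSS,Be1}, and at the so-called fast addresses, where
the landing point is an escaping parameter \cite{FRS}. Benini \cite{Be2} proved
rigidity of non-escaping parameters with non-recurrent combinatorics. All these
sets of addresses have measure zero for the Bernoulli measures considered below.
As far as we know, it was open whether a random parameter ray lands, even if the
address only uses the entries $0$ and $1$.

We give the space of addresses the metric $e^{-n}$, where $n$ is the position of
the first difference. An address is \emph{subexponential} if
$\log(1+|s_n|)=o(n)$; this includes all bounded addresses. Our first result is
the following.

\begin{theo}[Almost All Parameter Rays Land]\label{ThmLanding}
The subexponential addresses $s$ for which the parameter ray $G_s$ does not land
at a point of $\C$ form a set of Hausdorff dimension zero.
\end{theo}

For comparison, the addresses with $d$ given entries have dimension $\log d$.
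Our second result describes the typical landing point. Let $(p_k)_{k\in\Z}$ be a
probability vector with entropy $h=-\sum p_k\log p_k>0$ and with
$\sum p_k|k|^\delta<\infty$ for some $\delta>0$, and let $\mu$ be the associated
product measure on addresses.

\begin{theo}[Dynamics at the Typical Landing Point]\label{ThmTypical}
For $\mu$-almost every address $s$, the parameter ray $G_s$ lands at a parameter
$\ka$ with the following properties.
\begin{enumerate}
\item The dynamic ray $g_s$ of $E_\ka$ lands at the singular value.
\item The Collet--Eckmann condition holds:
\[
\liminf_{n\to\infty}\frac1n\log\bigl|(E_\ka^{\circ n})'(\ka)\bigr|\ge\frac h2 .
\]
\item The dynamic rays of $E_\ka$ land at $\mu$-almost all addresses. If
$\omega_\ka$ denotes the distribution of their landing points, then the singular
orbit is equidistributed with respect to $\omega_\ka$. In particular, it does
not escape.
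\item The support of $\omega_\ka$ contains $\ka$. Hence the singular orbit is
recurrent and unbounded.
\end{enumerate}
\end{theo}

Thus almost every address is realized by a non-escaping exponential map.
Instability of exponential Collet--Eckmann maps was studied in \cite{UZ}; here
we obtain such maps with prescribed random combinatorics. We do not decide
whether the exceptional set in Theorem~\ref{ThmLanding} is empty, and we do not
prove that the landing points in Theorem~\ref{ThmTypical} have trivial fibers.

The main tool is a substitute for the Riemann map
(Proposition~\ref{PropTracts}). To every word $w$ of $u$ integers we assign a
domain in parameter space on which the $u$-th point of the singular orbit is a
conformal coordinate. Different words of length $u$ have disjoint domains, so
most of these domains are small, and $G_s$ runs through the domains of the
initial words of $s$. For Theorem~\ref{ThmTypical} we use that the first half of
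a long word already determines the parameter with exponential precision. The
later entries are then independent of the dynamics, and the area argument can be
repeated in the dynamical plane. No puzzles are needed.

Several ingredients are classical. Counting inverse branches by their areas goes
back to Lyubich \cite{Ly} and to the coding trees of Przytycki \cite{Pr}. Our use
of Koebe's theorem in logarithmic coordinates follows Eremenko and Lyubich
\cite{EL}. The winding of pulled back curves is also controlled in
\cite{HSS,R}, and freezing the parameter along a piece of the orbit is familiar
from parameter exclusion \cite{BC}.

\section{Basic definitions and properties}\label{sec:def}

We write $z_j=z_j(\ka)=E_\ka^{\circ j}(\ka)$ for the singular orbit, and we often
drop $\ka$ from the notation. Note that
\begin{equation}\label{EqDer}
|E'(z)|=e^{\Re z}=|E(z)-\ka| ;
\end{equation}
in particular, $z_j\neq\ka$ for $j\ge1$. Let $\sigma$ be the shift on addresses.
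We abbreviate $s(j,u]=s_{j+1}\ldots s_u$ and $s|u=s_1\ldots s_u$. Finally, let
\[
F(t)=e^t-1\qquad\text{and}\qquad L_k(z)=\Log(z-\ka)+2\pi ik\quad(k\in\Z),
\]
with the principal branch of the logarithm.

\begin{defi}[Dynamic Rays]\label{DefRay}
For a subexponential address $s$ and large $t$, put
\[
g_s(t)=\lim_{n\to\infty}L_{s_1}\circ\dots\circ L_{s_n}(F^{\circ n}(t)).
\]
The \emph{dynamic ray} $g_s$ is the maximal continuous extension of this curve to
smaller \emph{potentials} $t>0$ that preserves the relations
$E^{\circ n}\circ g_s=g_{\sigma^ns}\circ F^{\circ n}$. A ray \emph{lands} if it
is defined for all $t>0$ and has a limit in $\C$ as $t\searrow0$.
\end{defi}

This is the construction of \cite{SZ}. The only further result that we need
about exponential maps is the following, due to F\"orster and Schleicher
\cite{FS} (see also \cite{FRS}).

\begin{theo}[Parameter Rays]\label{ThmParaRays}
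For every subexponential address $s$ and every $t>0$, there is exactly one
parameter $\ka=G_s(t)$ for which $g_s(t)$ is defined and equal to $\ka$. The map
$G_s\colon(0,\infty)\to\C$ is continuous.
\end{theo}

Throughout, $N_*$ is a sufficiently large absolute constant, and $N\ge N_*$.
Consider the half-strip and the rectangle
\begin{align*}
S_N&=\{\zeta\colon\Re\zeta>20\log N,\ |\Im\zeta|<8N\},\\
Q_N&=\{\zeta\in S_N\colon\Re\zeta<N^{22}\},
\end{align*}
and let $Q'_N$ be the set of points in $Q_N$ at distance at least $1$ from the
boundary. It is convex and has diameter less than $2N^{22}$. The exponents are
chosen for convenience only.

\begin{defi}[Envelopes and Moderate Addresses]\label{DefEnvelope}
An \emph{envelope} is a sequence $(N_u)_{u\ge0}$ with
$u+N_*\le N_u\le N_{u+1}\le2N_u$. Given an envelope, define $T_u$ and $t_u$ by
\[
T_u=21\log N_u=F^{\circ u}(t_u).
\]
A subexponential address is \emph{moderate at level $u$} if $|s_i|\le N_u$ for
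$i\le u+1$ and $|s_{u+1+i}|\le2^iN_u$ for $i\ge1$. It is \emph{moderate} if
$|s_{u+1}|\le N_u$ for all $u$.
\end{defi}

A moderate address is moderate at every level. Since $T_u<F(T_{u-1})$ and
$T_u=O(u)$, the potentials $t_u$ decrease to $0$.

\begin{lemma}[Ray Tails]\label{LemTails}
Let $s$ be moderate at level $u$, let $T\ge T_u$ and $|\ka|\le e^{T/2}$. Then
$g_{\sigma^us}(T)$ is defined, depends holomorphically on $\ka$, and lies within
distance $1/2$ of $T+2\pi is_{u+1}$. In particular, it is in $Q'_{N_u}$ if
$T\le F(T_{u-1})$.
\end{lemma}
\begin{proof}
Put $X_l=F^{\circ l}(T)\ge T+2l$. Then $2\pi|s_{u+2+l}|\le e^{X_l/2}$. If $z$
equals $X_{l+1}$ or lies in the unit disk around $X_{l+1}+2\pi is_{u+2+l}$, then
$|z-\ka-e^{X_l}|\le3e^{X_l/2}$. Hence $L_{s_{u+1+l}}$ sends $z$ to within $1/2$ of
$X_l+2\pi is_{u+1+l}$, with derivative at most $1/2$. The limit in
Definition~\ref{DefRay} therefore exists uniformly in $\ka$ and $T$. For the last
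claim, note that $F(T_{u-1})<N_u^{21}$.
\end{proof}

The singular values of $E^{\circ v}$ are $z_0,\dots,z_{v-1}$, so $E^{\circ v}$ is
a covering over every half-plane that avoids these points.

\begin{defi}[Inverse Branches]\label{DefBranch}
For a word $w\in\Z^v$, let $\ph_w$ be the branch of $(E^{\circ v})^{-1}$ on the
half-plane $\{\Re\zeta>\max_{j<v}\Re z_j\}$ that agrees with
$L_{w_1}\circ\dots\circ L_{w_v}$ for large $\Re\zeta$. For the empty word, it is
the identity.
\end{defi}

These branches are univalent and depend holomorphically on $\ka$. Different words
of the same length give different branches, which have disjoint images. Clearly
$E\circ\ph_w=\ph_{w_2\ldots w_v}$. If $w=w'k$ with $k\in\Z$, then
\begin{equation}\label{EqCompose}
\ph_w(\zeta)=\ph_{w'}(L_k(\zeta))\quad\text{whenever both sides are defined.}
\end{equation}
Indeed, this holds far to the right, and $\Re L_k$ increases along the horizontal
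half-line that starts at $\zeta$.

\begin{lemma}[Size of Preimages]\label{LemSize}
Let $1\le v\le N$ and $x\ge20\log N$, and suppose that $|z_j|\le e^{x/3}$ for
$0\le j\le v$. Let $w$ be a non-empty word of length at most $v$. Then $\ph_w$ is
defined for $\Re\zeta>x/2$, and $|\ph_w'(\zeta)|\le1$ for $\Re\zeta\ge x-1$. If
the entries of $w$ have absolute value at most $N$, then
\[
|\ph_w(\zeta)|\le8N(x+N)+4\log\Re\zeta
\qquad\text{for $\Re\zeta\ge x$, $|\Im\zeta|\le8N$.}
\]
\end{lemma}
\begin{proof}
By \eqref{EqDer} we have $\Re z_j\le x/3+\log2<x/2$ for $j<v$. The function
$f=\exp\circ\,\ph_w=\ph_{w_2w_3\ldots}-\ka$ is univalent for $\Re\zeta>x/2$ and
omits $0$. Koebe's one-quarter theorem gives
\[
|\ph_w'(\zeta)|=\frac{|f'(\zeta)|}{|f(\zeta)|}\le\frac4{\Re\zeta-x/2}.
\]
This proves the bound on the derivative. Integration gives
$|\ph_w(\zeta)-\ph_w(x)|\le8N+4\log\Re\zeta$ for $\zeta$ as in the statement, as
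well as $|\ph_w(e^x)-\ph_w(x)|\le4x$.

Now write $w=w'k$. The point $L_k(e^x)$ is within distance $1$ of $x+2\pi ik$, so
\eqref{EqCompose} implies $|\ph_w(e^x)-\ph_{w'}(x)|\le7N$. Thus
$|\ph_w(x)-\ph_{w'}(x)|\le4x+7N$. Removing the entries of $w$ one by one, we
obtain $|\ph_w(x)|\le x+N(4x+7N)$, and the claim follows.
\end{proof}

We say that $\ka$ is \emph{$(N,v)$-bounded} if $v\le N$ and $|z_j|\le N^{20/3}$
for $j\le v$. This is the hypothesis of the lemma for $x=20\log N$. In this case,
all non-empty words of length at most $v$ with entries in $[-N,N]$ satisfy
\begin{equation}\label{EqBox}
|\ph_w|\le N^3\quad\text{and}\quad|\ph_w'|\le1\qquad\text{on $Q_N$.}
\end{equation}

\begin{lemma}[Few Large Images]\label{LemArea}
Consider a family of univalent maps on $Q_N$ whose images are pairwise disjoint
and contained in $\{|z|\le N^3\}$. For every $\eta>0$, all but at most
$N^6\eta^{-2}$ of these maps have derivative bounded by $\eta$ on $Q'_N$.
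\end{lemma}
\begin{proof}
If $|f'(\zeta)|>\eta$ for some $\zeta\in Q'_N$, then the image under $f$ of the
unit disk around $\zeta$ has area greater than $\pi\eta^2$.
\end{proof}

\section{Parameter tracts and the landing of parameter rays}\label{sec:tracts}

\begin{defi}[Parameter Tracts]\label{DefTract}
Let $w$ be a word of length $u\le N$ with entries in $[-N,N]$. The \emph{tract}
$U_w=U_{w,N}$ is the set of parameters $\ka$ for which
\[
z_u\in S_N,\qquad|z_j|<e^{(\Re z_u)/3}\ \text{ for $0\le j<u$},\qquad
\ph_w(z_u)=\ka .
\]
\end{defi}

The first two conditions imply the hypothesis of Lemma~\ref{LemSize} with
$x=\Re z_u$, so the third condition makes sense. For fixed $u$ and $N$, the
tracts of different words are disjoint.

\begin{prop}[Uniformization of Tracts]\label{PropTracts}
The map $\ka\mapsto z_u(\ka)$ is a conformal isomorphism from $U_w$ onto $S_N$.
On $U_w$ we have
\begin{equation}\label{EqTract}
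|z_j|\le40N(N+\log\Re z_u)\qquad\text{for $0\le j<u$.}
\end{equation}
\end{prop}
\begin{proof}
For $u=0$ we have $U_w=S_N$, and there is nothing to prove. We proceed by
induction on $u$.

\proofstep{(1) The size of the singular orbit.}
Let $\ka\in U_w$ and $x=\Re z_u$. We have $z_j=\ph_{w_{j+1}\ldots w_u}(z_u)$, so
Lemma~\ref{LemSize} gives
\begin{equation}\label{EqMargin}
|z_j|\le9N(x+N)\le\tfrac12e^{x/3}\qquad\text{for $j\le u$.}
\end{equation}
Therefore the hypothesis of the lemma also holds if $x$ is replaced by
$\min\{x,\,20\log N+4\log x\}$. A second application yields \eqref{EqTract}.

\proofstep{(2) The map is proper.}
The first two conditions on $U_w$ are open. So is the third: the points
$\ph_w(z_u)$ and $\ka$ vary continuously and have the same image under the
locally injective map $E^{\circ u}$. Hence $U_w$ is open. Suppose that
$\ka_\nu\in U_w$ and that $z_u(\ka_\nu)$ converges in $S_N$. By
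\eqref{EqMargin}, the sequence $\ka_\nu$ is bounded, and every limit point
satisfies the second condition strictly. It satisfies the third by continuity.
Thus $z_u\colon U_w\to S_N$ is proper, and all points of $S_N$ have the same
number of preimages, counted with multiplicity.

\proofstep{(3) The degree is one.}
Write $w=w'k$. We count the preimages of a real number $x$ that is large compared
to $N$. If $\ka\in U_w$ and $z_u=x$, then \eqref{EqTract} shows that
\[
z_{u-1}=L_k(x)=\log x+2\pi ik+o(1)\qquad(x\to\infty),
\]
and that $|z_j|<e^{(\Re z_{u-1})/3}$ for $j<u-1$. By \eqref{EqCompose}, it follows
that $\ka\in U_{w'}$. Conversely, let $D$ be the closed unit disk around
$\log x+2\pi ik$. If $\ka\in U_{w'}$ and $z_{u-1}=L_k(x)\in D$, then $z_u=x$, and
$\ka\in U_w$ by \eqref{EqCompose}.

By induction, $z_{u-1}\colon U_{w'}\to S_N$ has a holomorphic inverse $\psi$, and
$|\psi|=O(\log x)$ on $D$. The preimages of $x$ thus correspond, with
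multiplicities, to the solutions $\zeta\in D$ of
\[
\zeta=\Log(x-\psi(\zeta))+2\pi ik .
\]
The right hand side differs from the center of $D$ by $o(1)$. By Rouch\'e's
theorem there is exactly one solution.
\end{proof}

We denote the inverse by $\psi_w\colon S_N\to U_w$. Once an envelope is given,
$\psi_{s|u}$ always refers to $N=N_u$.

\begin{lemma}[Parameter Rays Run Through Tracts]\label{LemRayTract}
Let $s$ be moderate, $u\ge1$ and $t\ge t_u$. Then $G_s(t)\in U_{s|u}$, and for
this parameter we have $|z_u-F^{\circ u}(t)-2\pi is_{u+1}|\le1/2$. In particular,
\[
G_s([t_u,t_{u-1}])\subset\psi_{s|u}(Q'_{N_u}).
\]
\end{lemma}
\begin{proof}
Put $T=F^{\circ u}(t)$. The closed unit disk around $T+2\pi is_{u+1}$ is contained
in $S_{N_u}$, and on it we have $|\psi_{s|u}|<e^{T/2}$ by \eqref{EqTract}.
Lemma~\ref{LemTails} and Rouch\'e's theorem give a point $\zeta$ in this disk for
which the parameter $\ka=\psi_{s|u}(\zeta)$ satisfies
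$z_u=\zeta=g_{\sigma^us}(T)$.

For this parameter, the curve $g_{\sigma^us}([T,\infty))$ lies in the domain of
$\ph_{s|u}$. Hence $\ph_{s|u}\circ g_{\sigma^us}\circ F^{\circ u}$ is a continuous
lift on $[t,\infty)$ that agrees with $g_s$ at large potentials. It follows that
$g_s(t)=\ph_{s|u}(z_u)=\ka$, so $\ka=G_s(t)$ by Theorem~\ref{ThmParaRays}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmLanding}]
Fix $\eps\in(0,\log2)$. Every subexponential address is moderate for an envelope
$N_u=Ke^{\eps u}$ with a large integer $K$. Fix such an envelope. For $u\ge1$ and
$N=N_u$, the sets $\psi_w(Q_N)$ for words of length $u$ are disjoint, and by
\eqref{EqTract} they lie in $\{|\ka|\le N^3\}$. Apply Lemma~\ref{LemArea} with
$\eta=u^{-2}N^{-22}$. Except for at most $u^4N_u^{50}$ words, we obtain
$\diam\psi_w(Q'_N)\le2u^{-2}$.

Let $s$ be moderate, and suppose that $s|u$ is exceptional for only finitely many
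$u$. By Lemma~\ref{LemRayTract}, the arcs $G_s([t_u,t_{u-1}])$ have summable
diameters, so $G_s$ lands. The remaining moderate addresses are covered, for
every $u_1$, by the exceptional cylinders of lengths $u\ge u_1$. A cylinder of
length $u$ has diameter at most $e^{-u}$, so these addresses form a set of
dimension at most $50\eps$. Now take the union over $K$ and let $\eps\to0$.
\end{proof}

\noindent{\sc Remark.} By the Shannon--McMillan--Breiman theorem, almost every
parameter ray lands with respect to any ergodic shift-invariant measure that has
positive entropy and for which $\log(1+|s_1|)$ is integrable.

\section{The dynamics at typical landing points}\label{sec:typical}

\begin{proof}[Proof of Theorem~\ref{ThmTypical}]
Fix $0<b<a<h/2$ and an integer $m\ge4/\delta$. We use envelopes
$N_u=(u+u_0)^m$ with large integers $u_0$. The probability that $|s_1|>N$ is
$O(N^{-\delta})$. Hence almost every address is moderate for one of these
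countably many envelopes, and the probability of not being moderate at level $v$
is $O(v^{-3})$. We fix one envelope and prove the theorem for almost all moderate
$s$, with $b$ in place of $h/2$. This suffices because $b<h/2$ is arbitrary.
Below, the meaning of ``large'' may depend on $s$, but never on the index $n$.

\proofstep{(1) The parameter ray lands exponentially fast.}
Choose $h'\in(2a,h)$. By Chernoff's inequality, the words of length $k$ whose
probability exceeds $e^{-h'k}$ have a total probability that is exponentially
small in $k$. Hence there is a $c>0$ so that every set $B$ of words of length $k$
satisfies
\begin{equation}\label{EqProb}
\#B\le N^6e^{2ak}\quad\Longrightarrow\quad\mu(s|k\in B)\le2N^6e^{-ck}.
\end{equation}
By Lemma~\ref{LemArea} and the Borel--Cantelli lemma, almost every moderate $s$
has $|\psi_{s|u}'|\le e^{-au}$ on $Q'_{N_u}$ for all large $u$. By
Lemma~\ref{LemRayTract}, the ray $G_s$ lands at a point $\ka_\infty$. Put
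\[
\ka_n=G_s(t_n)\qquad\text{and}\qquad\ka_u^*=\psi_{s|u}(T_u).
\]
The parameter $\ka_u^*$ depends only on the first $u$ entries of $s$. Summing the
diameters, we find for large $u$ that
\begin{equation}\label{EqClose}
|\ka_n-\ka_u^*|\le e^{-au/2}\qquad(u\le n\le\infty).
\end{equation}

\proofstep{(2) The beginning of the singular orbit is frozen.}
Let $\Delta_u$ be the disk of radius $e^{-au/4}$ around $\ka_u^*$. By
\eqref{EqTract} we have $|z_j|\le N_u^3/4$ for $j\le u$, both at $\ka_u^*$ and at
$\ka_u$. For $\ka\in\Delta_u$, put $d_j=|z_j(\ka)-z_j(\ka_u^*)|$. As long as
$d_j\le1$ and $j<u$, Equation~\eqref{EqDer} gives $d_{j+1}\le N_u^3d_j+d_0$, and
hence $d_j\le(2N_u^3)^jd_0$. Since $\log N_u=O(\log u)$, it follows for large $u$
that
\begin{equation}\label{EqFrozen}
|z_j(\ka)-z_j(\ka_u^*)|\le1\qquad(\ka\in\Delta_u,\ j\le\sqrt u).
\end{equation}
We conclude that, for large $u$,
\begin{equation}\label{EqOrbit}
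|z_j(\ka_n)|\le N_u^6\qquad(j\le u\le n\le\infty).
\end{equation}
Indeed, $N_{u^2}\le N_u^2$. For $n<u^2$ we use the bound $N_n^3/4$ at $\ka_n$,
and for $n\ge u^2$ we use \eqref{EqClose} and \eqref{EqFrozen} at level $u^2$. In
particular, $\ka_n$ is $(N_u,u)$-bounded.

\proofstep{(3) Contraction along short words.}
Call a word $w$ of length $k$ with entries in $[-N,N]$ \emph{bad for $(\ka,N)$} if
$\ka$ is $(N,k)$-bounded and $|\ph_w'|>e^{-ak}$ somewhere on $Q'_N$. For fixed
$\ka$ and $N$, a random word is bad with probability at most $2N^6e^{-ck}$, by
\eqref{EqBox}, Lemma~\ref{LemArea} and \eqref{EqProb}.

\begin{claim}
Let $u$ be large and $1\le k\le\sqrt u$, and suppose that all parameters in
$\Delta_u$ are $(N,k)$-bounded. If a word $w\in[-N,N]^k$ is not bad for
$(\ka_u^*,N)$, then $|\ph_w'|\le2e^{-ak}$ on $Q'_N$ for all parameters $\ka_n$
with $u\le n\le\infty$.
\end{claim}
To see this, note that $\ph_w'(\zeta)$ is holomorphic in $\ka\in\Delta_u$ and
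bounded by $1$. By \eqref{EqClose} and the Schwarz lemma, its values at $\ka_n$
and at $\ka_u^*$ differ by at most $2e^{-au/4}\le e^{-ak}$.

For large $u$ and $u^{1/6}\le k\le u^{1/3}$, the word $s(u-k,u]$ is independent
of $\ka^*_{\lfloor u/2\rfloor}$. The probability that one of these words is bad
for $(\ka^*_{\lfloor u/2\rfloor},N_u)$ is thus at most
$2u^{1/3}N_u^6\exp(-cu^{1/6})$, which is summable over $u$. By \eqref{EqFrozen},
all parameters in $\Delta_{\lfloor u/2\rfloor}$ are $(N_u,k)$-bounded, so the
claim applies. For $k<u^{1/6}$ we use \eqref{EqBox}. Almost surely, we therefore
have for all large $u$ and all parameters $\ka_n$ with $u\le n\le\infty$:
\begin{equation}\label{EqShort}
\bigl|\ph'_{s(u-k,u]}\bigr|\le2\exp\bigl(-ak+au^{1/6}\bigr)
\quad\text{on $Q'_{N_u}$, for $0\le k\le u^{1/3}$.}
\end{equation}

\proofstep{(4) Contraction along all words.}
Fix one of the parameters $\ka_n$, with $n\le\infty$. For large $u\le n$ and
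$0\le j\le u$, put
\[
\Gamma(j,u)=\ph_{s(j,u]}(Q'_{N_u})\qquad\text{and}\qquad
y(j,u)=g_{\sigma^js}(F^{\circ j}(t_u)).
\]
By \eqref{EqOrbit} and Lemma~\ref{LemTails}, the ray $g_{\sigma^js}$ is defined
down to this potential, and its arc from $y(j,u-1)$ to $y(j,u)$ lies in
$\Gamma(j,u)$. We have $E(y(j,u))=y(j+1,u)$, and $y(j,n)=z_j$ if $n$ is finite.
From \eqref{EqDer}, \eqref{EqBox} and \eqref{EqOrbit} we obtain
\begin{equation}\label{EqUpper}
\Re y(j,u)\le7\log N_u\qquad(j<u).
\end{equation}
For $v\in\{u-1,u\}$, the chain rule gives
\begin{equation}\label{EqChain}
\bigl|\ph'_{s(j,u]}(y(u,v))\bigr|=\exp\Bigl(-\sum_{i=j}^{u-1}\Re y(i,v)\Bigr).
\end{equation}

\begin{claim}
There is a $j_0$, independent of $n$, so that
\begin{equation}\label{EqLong}
\diam\Gamma(j,u)\le\exp\bigl(-b(u-j)+u^{1/4}\bigr)\qquad(j_0\le j\le u\le n).
\end{equation}
\end{claim}
We first record two consequences of \eqref{EqLong} at all levels up to some $v$.
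Since $u^{1/4}\le j^{1/4}+(u-j)^{1/4}$, the arc of $g_{\sigma^js}$ from $y(j,u)$
to $y(j,v)$ has diameter at most
\begin{equation}\label{EqTail}
C\exp\bigl(j^{1/4}-b(u-j)/2\bigr)\qquad(j_0\le j\le u\le v),
\end{equation}
where $C$ depends only on $b$.

For the second consequence, call an integer interval $I=[i_0,i_1)$ a
\emph{window} if $i_0\ge j_0$ and
$\frac14i_0^{1/3}\le|I|\le\frac23i_0^{1/3}$. Put $l=\lceil i_0^{3/10}\rceil$ and
$u'=i_1+l$. If $j_0$ is large and $u'\le v$, then
\begin{equation}\label{EqWindow}
\sum_{i\in I}\Re y(i,v)\ge b\,|I| .
\end{equation}
Indeed, $|I|+l\le(u')^{1/3}$, so \eqref{EqShort} and \eqref{EqChain} give
\[
\sum_{i=i_0}^{u'-1}\Re y(i,u')\ge a|I|-a(u')^{1/6}-1 .
\]
By \eqref{EqUpper}, the last $l$ terms contribute at most
$7l\log N_{u'}=o(|I|)$. In the other terms we have $u'-i\ge l$, so by
\eqref{EqTail} replacing $u'$ by $v$ changes their sum by $o(1)$. Here the error
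terms are uniform as $i_0\to\infty$. Since $b<a$, this proves \eqref{EqWindow}.

Note also that every interval $[j,j')$ with $j\ge j_0$ and
$j'-j\ge\frac13j^{1/3}$ is a disjoint union of windows: cut off shortest windows
from the left, and add the remainder to the last one.

Now we prove the claim by induction on $u$. If $u-j\le u^{1/3}$, then it follows
from \eqref{EqShort}, because $\log\diam Q'_{N_u}=O(\log u)$. Otherwise, let
$k=\lfloor u^{1/3}/2\rfloor$ and divide $[j,u-k)$ into windows. Each of them has
$u'\le u-1$, so by induction \eqref{EqWindow} holds with $v=u-1$. On $[u-k,u)$ we
use \eqref{EqShort} and \eqref{EqChain}. Together, this gives
\[
\bigl|\ph'_{s(j,u]}(y(u,u-1))\bigr|\le2\exp\bigl(-b(u-j)+au^{1/6}\bigr).
\]
The branch $\ph_{s(j,u]}$ is univalent on the half-plane
$\{\Re\zeta>10\log N_u\}$, in which $Q_{N_u}$ has hyperbolic diameter
$O(\log u)$. By Koebe's distortion theorem, its derivative varies on $Q_{N_u}$ by
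at most a fixed power of $u$. This power and $\diam Q'_{N_u}$ are absorbed by the
factor $\exp(u^{1/4})$, and the claim follows.

\proofstep{(5) Landing at the singular value, and the Collet--Eckmann condition.}
For finite $n$ we have $y(j,n)=z_j(\ka_n)$, so $|y(j,u)-z_j|$ is bounded by
\eqref{EqTail}. For fixed $j$ and $u$, both points depend continuously on the
parameter, so the same bound holds at $\ka_\infty$. Hence for $\ka_\infty$ and
$j\ge j_0$, the ray $g_{\sigma^js}$ lands at $z_j$.

Since $E^{\circ j_0}$ has no critical points, there is a disk $D$ around
$z_{j_0}(\ka_\infty)$ with the following property: for all $\ka$ near
$\ka_\infty$ there is a branch $\chi$ of $(E^{\circ j_0})^{-1}$ on $D$, continuous
in $\ka$, with $\chi(z_{j_0})=\ka$. Fix $u$ so large that for all large
$n\le\infty$, the arc of $g_{\sigma^{j_0}s}$ from $y(j_0,u)$ to $z_{j_0}$ lies in
$D$. For finite $n$, the corresponding arc of $g_s$ ends at $\ka_n$, so it is the
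lift by $\chi$. Thus $y(0,u)=\chi(y(j_0,u))$, and by continuity this also holds at
$\ka_\infty$. For $\ka_\infty$, the end of $g_s$ is therefore the image under
$\chi$ of the end of $g_{\sigma^{j_0}s}$, and it lands at $\ka_\infty$. This proves
assertion~(1).

From now on we write $\ka=\ka_\infty$. Letting $v\to\infty$ in \eqref{EqWindow},
we find $\sum_{i\in I}\Re z_i\ge b|I|$ for every window $I$. For large $j$, the
interval $[j_0,j)$ is a disjoint union of windows, so
\[
\log\bigl|(E^{\circ j})'(\ka)\bigr|=\sum_{i<j}\Re z_i\ge bj-O(1).
\]
This proves assertion~(2).

\proofstep{(6) Equidistribution.}
For a large integer $k$, put
\[
\eps_k=\sum_{v\ge k}4N_v^{22}e^{-av}\qquad\text{and}\qquad
\theta_k=\sum_{v\ge k}2N_v^6e^{-cv};
\]
both tend to $0$. For an address $r$, let $\pi_k(r)=\ph_{r|k}(T_k)$. We say that
$r$ is \emph{good at level $v$} if it is moderate at level $v$ and
$|\ph'_{r|v}|\le2e^{-av}$ on $Q'_{N_v}$. In this case $g_r([t_v,t_{v-1}])$ is
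contained in $\ph_{r|v}(Q'_{N_v})$, which has diameter at most
$4N_v^{22}e^{-av}$. Consequently,
\begin{equation}\label{EqGood}
|g_r(t_v)-\pi_k(r)|\le\eps_k\qquad\text{if $r$ is good at the levels $k,\dots,v$.}
\end{equation}
A random address $r$, independent of $s$, is good at all levels $v\ge k$ with
probability at least $1-\theta_k-O(k^{-2})$. Hence almost every ray $g_r$ lands,
and its landing point is $\lim_k\pi_k(r)$. The distributions of the $\pi_k$ thus
converge weakly to $\omega_\ka$.

Now let $J$ be a power of $2$. For $J\le j<2J$, let $X_j=1$ if $s(j,j+v]$ is bad
for $(\ka_J^*,N_v)$ for some $v$ with $k\le v\le J^{1/3}$, and let $X_j=0$
otherwise. Conditionally on $s|J$, each $X_j$ has expectation at most $\theta_k$,
and $X_j$ and $X_{j'}$ are independent if $|j-j'|>J^{1/3}$. By Chebyshev's
inequality, the probability that $\sum_jX_j>2\theta_kJ$ is
$O(\theta_k^{-2}J^{-2/3})$. This is summable over the powers of $2$. Almost
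surely, and for all $k$, the times $j$ with $X_j=1$ thus have upper density at
most $4\theta_k$. By the ergodic theorem, the times $j$ for which $\sigma^js$ is
not moderate at some level $v\ge k$ have density $O(k^{-2})$.

Consider any other large time $j\in[J,2J)$. By \eqref{EqFrozen} and
\eqref{EqOrbit}, all parameters in $\Delta_J$ are $(N_v,v)$-bounded for
$k\le v\le J^{1/3}$. By the claim in Step~(3), the address $\sigma^js$ is good at
all these levels. Let $v=\lfloor J^{1/3}\rfloor$. Since $T_v\le T_{j+v}$, we have
$t_v\le F^{\circ j}(t_{j+v})$. So $g_{\sigma^js}(t_v)$ lies on the arc from
$y(j,j+v)$ to $z_j$, whose diameter is $o(1)$ by \eqref{EqTail}. With
\eqref{EqGood} we obtain
\[
|z_j-\pi_k(\sigma^js)|\le\eps_k+o(1)\qquad(j\to\infty).
\]
The function $\pi_k$ depends on only $k$ entries, and almost surely every word
occurs in $s$ with its expected frequency. Hence the points $\pi_k(\sigma^js)$ are
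equidistributed with respect to the distribution of $\pi_k$. Testing against
bounded Lipschitz functions and letting $k\to\infty$, we obtain assertion~(3).

\proofstep{(7) Recurrence.}
For large $u$, let $r$ be the address that agrees with $s$ in the first $u$
entries and is continued by new independent entries. We keep the parameter
$\ka$. For $n=\infty$, the proof of \eqref{EqLong} used only \eqref{EqOrbit},
\eqref{EqShort}, and the fact that the address is moderate. So it applies to $r$,
with the same $j_0$, provided $r$ is moderate and satisfies \eqref{EqShort} at all
levels $v>u$.

The probability that a new entry violates the envelope tends to $0$ as
$u\to\infty$. Let $v^{1/6}\le k\le v^{1/3}$. The word $r(v-k,v]$ is independent
of $\ka^*_{\lfloor v/2\rfloor}$ if $u<v\le2u$, and it is independent of $\ka$ if
$v>2u$. As in Step~(3), the probability that one of these words is bad for the
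respective parameter and $N_v$ also tends to $0$. Hence for almost every $s$ there
are arbitrarily large $u$ for which \eqref{EqLong} holds for a set of
continuations $r$ of positive measure.

For these $r$, the ray $g_{\sigma^{j_0}r}$ passes through $\Gamma(j_0,u)$. By
\eqref{EqLong} and \eqref{EqTail}, this set and the remaining part of the ray lie
within distance $o(1)$ of $z_{j_0}$ as $u\to\infty$. Moreover,
$\ph_{s|u}=\chi\circ\ph_{s(j_0,u]}$ on $Q'_{N_u}$, because these two inverse
branches agree at $y(u,u)$. So the end of $g_r$ is the image under $\chi$ of the
end of $g_{\sigma^{j_0}r}$, and it lands within distance $o(1)$ of $\ka$. Thus
$\ka$ is in the support of $\omega_\ka$.

By assertion~(3), it follows that $z_j\to\ka$ along a subsequence. Along this
subsequence we have $\Re z_{j-1}\to-\infty$ by \eqref{EqDer}. This proves
assertion~(4), and the theorem.
\end{proof}

The distribution of the landing point of $G_s$ is a probability measure on the
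exponential parameter plane. It takes the place of harmonic measure on the
boundary of the Mandelbrot set.

\begin{coro}[No Atoms]\label{CorAtoms}
For every $\ka\in\C$, the addresses $s$ for which $G_s$ lands at $\ka$ form a set
of $\mu$-measure zero.
\end{coro}
\begin{proof}
Otherwise, by Theorem~\ref{ThmTypical}, there is a set of addresses of positive
measure whose dynamic rays for $E_\ka$ land at $\ka$. By Poincar\'e recurrence, it
contains both $s$ and $\sigma^ns$ for some $s$ and some $n\ge1$. But
$g_{\sigma^ns}$ lands at $z_n\ne\ka$.
\end{proof}

\end{document}
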